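\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\pP}{{}^pP}

\title{Combinatorial Invariance fails in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazhdan--Lusztig polynomials are now known to depend only on the Bruhat interval as a poset. We show that there is no prime $p$ for which the same is true of the $p$-Kazhdan--Lusztig polynomials of finite Weyl groups. For every odd $p$, we construct isomorphic intervals in Weyl groups of types $A$ and $B$, of rank $O(\log p)$, with different $p$-Kazhdan--Lusztig polynomials. We also show that, in characteristic zero, isomorphic intervals of these two types can have non-isomorphic moment graphs and inequivalent subquotients of category $\mathcal O$.
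\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomial $P_{u,v}(q)$ of \cite{KL} records the local intersection cohomology of a Schubert variety and a graded multiplicity in category $\mathcal O$. The Combinatorial Invariance Conjecture of Lusztig and Dyer states that it is determined by the poset $[u,v]$. The conjecture was established for lower intervals in \cite{BCM} and for the coefficient of $q$ in \cite{BGL}. Esposito, Marietti and Stella \cite{EMS} used flipclasses to prove it for intervals of length at most $10$ in Weyl groups. A proof for all Coxeter groups has recently been released by OpenAI \cite{O}.

That proof compares Hilbert series, and does not identify the geometric or categorical objects attached to the two intervals. It is natural to ask whether the equality of polynomials comes from such an identification. Lanini \cite[Remark~5.1]{La} pointed out that combinatorial invariance would follow if isomorphisms of intervals lifted to isomorphisms of moment graphs. An explanation of this kind should also work in characteristic $p$, at least when $p$ is not too small. It would then give the following statement about the $p$-Kazhdan--Lusztig polynomials $\pP_{u,v}(q)$, which compute the stalks of parity sheaves \cite{JMW,JW} and take the place of $P_{u,v}(q)$ in modular representation theory \cite{So00}.

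\smallskip
\noindent{\bf Modular Combinatorial Invariance at $p$.} If $[u,v]$ and $[u',v']$ are isomorphic intervals in two finite Weyl groups, then $\pP_{u,v}=\pP_{u',v'}$.
\smallskip

This is known to fail at the bad primes $2$ and $3$, because of the torsion in types $B_2$ and $G_2$ (see \cite{HW,JW}). For any two given intervals, on the other hand, it holds for all large $p$, since then $\pP=P$. Isomorphisms coming from interval pattern embeddings are also known to preserve $\pP$ (see \cite{BT}). Our main result shows that the statement is nevertheless false at every prime. We write $S_n$ and $B_n$ for the symmetric and the hyperoctahedral group.

\begin{thm}\label{main}
For every integer $N\geq1$ there exist $n\leq 16\log_2N+12$, Bruhat intervals $\Omega\subset S_n$ and $\Omega'\subset B_{n-1}$, and a poset isomorphism $\varphi:\Omega\to\Omega'$ with the following property. For every odd prime $p$ dividing $(N+1)(N+2)$, there are $x\leq y$ in $\Omega$ such that
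\[
\pP_{x,y}(q)\neq\pP_{\varphi(x),\varphi(y)}(q).
\]
\end{thm}

Both $S_n$ and $B_{n-1}$ are standard parabolic subgroups of $B_n$. Taking $N=p-2$, and using the known example for $p=2$, we obtain the following.

\begin{cor}\label{cor}
$ $
\begin{enumerate}
\item[(i)] Modular Combinatorial Invariance fails at every prime.
\item[(ii)] For every odd prime $p\leq 2^{(n-12)/16}$, the group $B_n$ contains two isomorphic intervals with different $p$-Kazhdan--Lusztig polynomials.
\end{enumerate}
\end{cor}

So it does not help to assume that $p$ is good, or larger than the Coxeter number, or larger than a fixed polynomial in it. The same construction has a consequence in characteristic zero. Let $\mathcal O[u,v]$ be the Serre subquotient of the principal block of $\mathcal O$ whose simple objects are indexed by $[u,v]$.

\begin{thm}\label{zero}
There are isomorphic intervals $\Omega\subset S_{12}$ and $\Omega'\subset B_{11}$ such that:
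\begin{enumerate}
\item[(i)] their moment graphs are not isomorphic, in the sense of \cite{La}, over any field of characteristic zero;
\item[(ii)] there is no $\mathbb C$-linear equivalence $\mathcal O\Omega\simeq\mathcal O\Omega'$ inducing a poset isomorphism on the simple objects.
\end{enumerate}
\end{thm}

Thus, already for the classical groups, the theorem of \cite{O} cannot be lifted to moment graphs or to category $\mathcal O$. Our examples always involve type $B$. We make no claim about pairs of intervals that both lie in simply laced Weyl groups. We also do not settle the Flip Combinatorial Invariance Conjecture of \cite{EMS}, for which see \cite{EMP}.

Let us outline the proof. We start from two $4$-crowns, one in $S_4$ and one in $B_3$. They are isomorphic as posets, and can be attached to the same surroundings, but the linear relation among their roots differs by a factor $2$. In isolation this factor can be scaled away. We insert the crown in a closed network of rectangles, where it cannot, and we design the rest of the network so that it encodes $N$. A certain $1\times1$ intersection form then equals $N+1$ in type $A$ and $N+2$ in type $B$, while the two posets remain isomorphic.

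The idea of producing torsion from a $1\times1$ intersection form, equal to an Euler number, goes back to Braden's appendix to \cite{Wi12}, to Polo (see \cite[\S4.1]{La}), and to Williamson \cite{Wi17a,Wi17b}. Proposition~\ref{form} below is a variant of the formulas of \cite{HW,Wi17a}. Torsion at an arbitrary prime $p$ in type $A$, in rank $O(\log p)$, is obtained by means of webs in \cite{Hex}, and we claim no novelty for that consequence of our networks. What is new here is the pair of crowns, together with the fact that exchanging them changes the intersection form but not the poset.

\medskip
The paper is organized as follows. Section~2 contains background material. In Section~3, we thicken an interval by double cosets and compute an intersection form on the result. Section~4 presents the two crowns, and Section~5 the networks. Theorems~\ref{main} and~\ref{zero} are proved in Sections~6 and~7.

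\section{Preliminaries}

\subsection{Classical Weyl groups}
Our reference for Coxeter groups is \cite{BB}. Throughout, $(W,S)$ is $S_n$ or $B_n$. The latter consists of the permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$, written as $[w(1),\dots,w(n)]$. For $i\geq 1$, the generator $s_i$ exchanges $i$ and $i+1$ (and $-i$ and $-i-1$ in type $B$). The \emph{points} of $w$ are the pairs $(i,w(i))$; such a point lies in \emph{column} $i$ and \emph{row} $w(i)$. In $B_n$ we have
\begin{equation}\label{length}
2\ell(w)=\#\{i<j: w(i)>w(j)\}+\#\{i<0:w(i)>0\},
\end{equation}
where $i$ and $j$ range over $\{\pm1,\dots,\pm n\}$.

Let $\kk$ be an infinite field whose characteristic $p$ is zero or odd. Let $R=\kk[x_1,\dots,x_n]$, with $\deg x_i=1$ and $x_{-i}=-x_i$, and let $R_+$ be the ideal generated by the $x_i$. An edge $x\to tx$ of the Bruhat graph has \emph{label} $x_b-x_a$ if the reflection $t$ exchanges $a<b$. Two edges with a common vertex have independent labels. The four labels of an interval of length two lie in a plane. For a simple reflection $s$, we let $\partial_s=(1-s)/\alpha_s$, where $\alpha_s$ is a chosen multiple of its label.

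We recognize intervals by means of flips.

\begin{lem}\label{thin}
Let $P$ be a finite graded poset, with minimum and maximum, in which every interval of length two has four elements. An injection $P\to W$ that sends covers to covers is an isomorphism onto a Bruhat interval.
\end{lem}
\begin{proof}
Let $u,v$ be the images of the minimum and the maximum. The images of the maximal chains of $P$ form a nonempty set of maximal chains of $[u,v]$ that is closed under flips. The maximal chains of $[u,v]$ form a single flipclass \cite[Remark~3.22]{EMS}. Hence all of them come from $P$, and so do all elements and covers of $[u,v]$.
\end{proof}

\subsection{Sheaves and $p$-Kazhdan--Lusztig polynomials}
The Braden--MacPherson sheaf $\cB=\cB(y)$ on $\{x\leq y\}$ is defined from the top down \cite{BM,FW}. One sets $\cB^y=R$. For an edge $E:x\to z$ with label $\alpha$, one sets $\cB^E=\cB^z/\alpha\cB^z$. For $x<y$, the stalk $\cB^x$ is a graded free module with a map
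\[
\cB^x\longrightarrow\bigoplus_{E:x\to z}\cB^E
\]
that is a projective cover of the image of the sections over $\{z>x\}$. We denote the kernel of this map by $K^x$, and put $K^y=R$. Then $K^x\subseteq R_+\cB^x$ for $x<y$. The sheaf is flabby: sections over an upper set extend to global sections. Its restriction to $[x,y]$ depends only on the labelled graph of $[x,y]$.

The graded rank of $\cB(y)^x$ is $\pP_{x,y}(q)$. By \cite{FW}, this agrees with the definition by parity sheaves.

\subsection{Soergel bimodules}
The representation of $W$ on linear forms is reflection faithful, so the theory of \cite{So07} applies. The modules of global sections $B(y)$ of the sheaves $\cB(y)$ are, up to shift, the indecomposable Soergel bimodules \cite[Theorem~6.3]{Fi}. On the stalk at $x$, a polynomial $f$ acts on the right as $x(f)$ acts on the left.

Every Soergel bimodule $B$ embeds in the sum of its stalks $B^x$. Its character is $\sum_x\operatorname{grk}(B^x)T_x$, an element of the Hecke algebra with $T_s^2=(q-1)T_s+q$. The functor $R\otimes_{R^s}-$ preserves Soergel bimodules and multiplies characters on the left by $1+T_s$. In this paper $W_J$ will always be a product of symmetric groups, and we write $R^J$ for its invariants. The functor $-\otimes_{R^J}R$ also preserves Soergel bimodules, and multiplies characters on the right by $\sum_{b\in W_J}T_b$.

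Let $K^x(B)\subseteq B^x$ be the set of $x$-components of the elements of $B$ that vanish at all $z>x$. By flabbiness, one gets the same set from the elements supported on $\{z\leq x\}$, and $K^x(B(y))=K^x$. Put
\[
\mu_x(B)=\text{image of }K^x(B)\longrightarrow B^x/R_+B^x .
\]
This is additive in $B$, equals $\kk$ for $B=B(x)$, and vanishes for $B=B(y)$ with $y\neq x$. Hence \emph{the graded dimension of $\mu_x(B)$ is the graded multiplicity of $B(x)$ in $B$.}

\section{Thickened intervals}

\begin{defn}
Let $M=[m_0,m_1]$ be an interval and let $I\subseteq S$ be such that $J=m_0^{-1}Im_0$ is contained in $S$. For $m\in M$, put $I_m=\{s\in I:m^{-1}sm\in J\}$. We call $(M,I)$ \emph{admissible} if every $m\in M$ is the minimal element of $W_ImW_J$ and satisfies $m^{-1}sm=m_0^{-1}sm_0$ for all $s\in I_m$. Its \emph{thickening} is $\Omega=W_IMW_J$.

An \emph{isomorphism} between admissible pairs $(M,I)$ and $(M',I')$, in possibly different groups, consists of a poset isomorphism $m\mapsto m'$ and an isomorphism of Coxeter systems $W_I\to W'_{I'}$ that sends each $I_m$ to $I'_{m'}$.
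\end{defn}

We use the following standard facts (see \cite[\S2.1]{GP} and \cite[Chapter~2]{BB}). For $m$ minimal in its double coset, $W_I\cap mW_Jm^{-1}=W_{I_m}$. Each element of the double coset has a unique \emph{normal form} $amb$, with $a\in W_I$ minimal in $aW_{I_m}$ and $b\in W_J$, and the three lengths add. The maps sending an element to the minimal and to the maximal element of its double coset are order preserving.

\begin{pro}\label{thick}
The thickening of an admissible pair is a Bruhat interval. An isomorphism of admissible pairs extends to a poset isomorphism $\varphi:\Omega\to\Omega'$ commuting with the actions of $W_I$ and $W_J$, where $W_J$ is identified with $W_I$ through conjugation by $m_0$.
\end{pro}
\begin{proof}
Let $\omega$ be the maximal element of $W_Im_1W_J$. We have $m_0\leq x\leq\omega$ if and only if the minimal element of $W_IxW_J$ lies in $M$. So $\Omega=[m_0,\omega]$.

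The stabilizer of $m\in M$ in $W_I\times W_J$ is the diagonal copy of $W_{I_m}$. Hence $m\mapsto m'$ extends to an equivariant bijection $\varphi$, which preserves normal forms. Let $x,y\in\Omega$, and let $y=amb$ be in normal form. By the subword property, $x\leq y$ if and only if $x=\tilde a\tilde m\tilde b$ for some $\tilde a\leq a$, $\tilde m\leq m$ and $\tilde b\leq b$. Such an element $\tilde m$ lies in the double coset of $x$, so $\tilde m\geq m_0$ and $\tilde m\in M$. Therefore this criterion is preserved by $\varphi$ and by $\varphi^{-1}$.
\end{proof}

Given an admissible pair and a word $(t_1,\dots,t_r)$ in $I$, let $w_J$ be the longest element of $W_J$ and put
\begin{equation}\label{B}
D=R\otimes_{R^{t_1}}\cdots\otimes_{R^{t_r}}R,\qquad B=D\otimes_RB(m_1)\otimes_{R^J}R,\qquad u=m_0w_J .
\end{equation}

\begin{lem}\label{compare}
Consider two isomorphic admissible pairs, with corresponding words, and let $B,u$ and $B',u'$ be as in \eqref{B}. If $\pP_{x,y}=\pP_{\varphi(x),\varphi(y)}$ for all $x\leq y$ in $\Omega$, then $\mu_u(B)$ and $\mu_{u'}(B')$ have the same graded dimension.
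\end{lem}
\begin{proof}
The set $\{x\geq m_0\}$ is a union of double cosets. So the part of the character of $B$ supported on it is
\[
(1+T_{t_1})\cdots(1+T_{t_r})\Big(\sum_{m\in M}\pP_{m,m_1}T_m\Big)\sum_{b\in W_J}T_b .
\]
This element is supported on $\Omega$. By the hypothesis and Proposition~\ref{thick}, $\varphi$ carries it to the corresponding element for $B'$. Its coordinates in the unitriangular basis $\sum_{x\in\Omega}\pP_{x,y}T_x$, for $y\in\Omega$, are the graded multiplicities of the $B(y)$ in $B$. By hypothesis $\varphi$ preserves this basis, and $\varphi(u)=u'$.
\end{proof}

\begin{pro}\label{form}
Let $F=\cB(m_1)^{m_0}$ and $K=K^{m_0}\subseteq F$. Suppose that $F$ has a basis $\mathbf 1,\psi$ of degrees $0,1$. Suppose also that $K$ is generated by an element $f\mathbf 1+e\psi$ of degree $r+1$ and by elements of higher degree. Then the part of degree $r+1$ of $\mu_u(B)$ has dimension $1$ if $\partial_{t_1}\cdots\partial_{t_r}(e)\neq0$ in $\kk$, and dimension $0$ otherwise.
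\end{pro}
\begin{proof}
For $X\subseteq W$, write $L^X$ for the projection of a bimodule $L$ to its stalks in $X$. The functor $\Theta(L)=D\otimes_RL\otimes_{R^J}R$ is exact and preserves torsion-free bimodules. If $L$ is supported on $X$, then $\Theta(L)$ is supported on $W_IXW_J$. It follows that $\Theta(L^X)=\Theta(L)^X$ whenever $X$ is a union of double cosets.

Let $U=\{x\geq m_0\}$ and $\mathfrak c=W_Im_0W_J=m_0W_J$. The support of $B(m_1)$ meets $U$ in $M$, and meets $\mathfrak c$ only in $m_0$. So $B(m_1)^{\mathfrak c}=F$, and $K$ is the kernel of $B(m_1)^U\to B(m_1)^{U\setminus\mathfrak c}$. Applying $\Theta$, we find that $B^{\mathfrak c}=\Theta(F)$, and that $\Theta(K)\subseteq\Theta(F)$ consists of the projections of the elements of $B$ vanishing on $U\setminus\mathfrak c$.

An element $g\in R^J$ acts on the right of $F$ as $m_0(g)=u(g)$ acts on the left. This polynomial is $W_I$-invariant, so the same is true on $D\otimes_RF$. Hence the projection of $\Theta(F)$ to the stalk at $u$ is the surjection
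\[
\Theta(F)\longrightarrow D\otimes_RF,\qquad \xi\otimes g\longmapsto u(g)\xi ,
\]
which maps $\Theta(K)$ onto $D\otimes_RK$. Now $u$ is the maximum of $\mathfrak c$. Thus every element supported on $\{z\leq u\}$ vanishes on $U\setminus\mathfrak c$, and every element vanishing on $U\setminus\mathfrak c$ vanishes at all $z>u$. We conclude that
\[
B^u=D\otimes_RF,\qquad K^u(B)=D\otimes_RK .
\]

Let $H=\kk\otimes_RD$, which has Hilbert series $(1+q)^r$. Then $\mu_u(B)$ is the image of $H\otimes_RK\to H\mathbf 1\oplus H\psi$. In degree $r+1$, the source is spanned by $1\otimes(f\mathbf 1+e\psi)$ and the target is the line $H_r\psi$. The image is spanned by $\bar e\psi$, where $\bar e\in H_r$ is the class of $1\otimes\dots\otimes1\otimes e$. Finally, the map
\[
f_0\otimes\dots\otimes f_r\longmapsto f_0\,\partial_{t_1}\big(f_1\,\partial_{t_2}(\cdots\partial_{t_r}(f_r))\big)
\]
is a left $R$-linear surjection $D\to R$ of degree $-r$. It induces an isomorphism $H_r\to\kk$ that sends $\bar e$ to $\partial_{t_1}\cdots\partial_{t_r}(e)$.
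\end{proof}

\section{Two crowns}

Consider the following elements of $S_4$ and of $B_3$.
\[
\begin{array}{c|c|c}
 & C\subset S_4 & C'\subset B_3\\ \hline
\hat0 & 1324 & [-2,3,1]\\ \hline
a_1 & 1423 & [3,-2,1]\\
a_2 & 1342 & [-3,2,1]\\
a_3 & 3124 & [-2,3,-1]\\
a_4 & 2314 & [1,3,-2]\\ \hline
b_{12} & 1432 & [-3,-2,1]\\
b_{23} & 3142 & [-3,2,-1]\\
b_{34} & 3214 & [-1,3,-2]\\
b_{41} & 2413 & [3,1,-2]\\ \hline
\hat1 & 3412 & [-3,1,-2]
\end{array}
\qquad
\begin{array}{c|c|c}
 & C & C'\\ \hline
\alpha_1 & x_4-x_3 & x_3+x_2\\
\alpha_2 & x_4-x_2 & x_3-x_2\\
\alpha_3 & x_3-x_1 & 2x_1\\
\alpha_4 & x_2-x_1 & 2(x_2+x_1)\\ \hline
\rho & x_4-x_1 & x_3+x_2+2x_1
\end{array}
\]
The four groups of rows have lengths $1,2,3,4$ in $S_4$ and $3,4,5,6$ in $B_3$. In both columns, one checks that $\hat0\lessdot a_i$, that $a_i,a_j\lessdot b_{ij}$, and that $b_{ij}\lessdot\hat1$. By Lemma~\ref{thin}, $C$ and $C'$ are Bruhat intervals, both isomorphic to the $4$-crown. In neither of them is $\hat0\to\hat1$ an edge. The form $\alpha_i$ is a nonzero multiple of the label of $\hat0\to a_i$. Any three of the $\alpha_i$ are independent, and
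\begin{equation}\label{rho}
\alpha_1+\alpha_3=\alpha_2+\alpha_4=\rho .
\end{equation}

A point $(i,j)$ of the minimum of an interval is \emph{rising} if every $m$ in the interval satisfies $m(i)\geq j$ and $m^{-1}(j)\geq i$. It is \emph{falling} if the opposite inequalities hold. The \emph{source} of $C$ is the point $(1,1)$, and its \emph{target} is $(4,4)$. The source of $C'$ is $(-3,-1)$, and its target is $(2,3)$. The following is read off from the table.

\begin{lem}\label{ports}
In both crowns, the source is rising and the target is falling. The source is a point of exactly the elements $\hat0,a_1,a_2,b_{12}$. The target is a point of exactly the elements $\hat0,a_3,a_4,b_{34}$.
\end{lem}

So the two crowns look alike from their source and target. But the variable of the source has coefficient $\pm1$ in $\rho$ for $C$, and $\pm2$ for $C'$. The next lemma shows how the sheaf detects $\rho$.

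\begin{lem}\label{crown}
For both crowns, $\cB(\hat1)^{\hat0}$ has a basis $\mathbf1,\psi$ of degrees $0,1$ such that $K^{\hat0}$ is generated by $\alpha_3\alpha_4\mathbf 1-\rho\psi$ and $\alpha_1\alpha_2\psi$.
\end{lem}
\begin{proof}
On intervals of length at most two the Braden--MacPherson sheaf is the structure sheaf, with all stalks equal to $R$. Let $L\subseteq\bigoplus_iR/(\alpha_i)$ be the image of the sections over $\{z>\hat0\}$. Comparing with the value at $b_{ij}$, we see that $(f_1,\dots,f_4)\in L$ satisfies
\begin{equation}\label{cong}
f_i\equiv f_{j}\pmod{\alpha_i,\alpha_j}\qquad\text{for } ij=12,23,34,41 .
\end{equation}
Clearly $\mathbf1=(1,1,1,1)\in L$.

Put the label of $b_{12}\to\hat1$ at $b_{12}$, and put $0$ at $\hat1$, at the other coatoms, and at $a_3,a_4$. This extends to a section whose value at $a_1$ is a nonzero multiple of the label of $a_1\to b_{41}$, and whose value at $a_2$ is a multiple of the label of $a_2\to b_{23}$. Its image in $L$ is $(c\alpha_4,c'\alpha_3,0,0)$ with $c\neq0$. By \eqref{rho} and \eqref{cong}, $c=c'$. Hence $\psi=(\alpha_4,\alpha_3,0,0)\in L$.

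Given a tuple satisfying \eqref{cong}, we may subtract a multiple of $\mathbf1$ so that $f_3=f_4=0$. Then $f_1=g_1\alpha_4$ and $f_2=g_2\alpha_3$, with $g_1\equiv g_2$ modulo $(\alpha_1,\alpha_2)$. So the tuple is a multiple of $\psi$. Thus $\mathbf1$ and $\psi$ generate $L$, and they do so minimally, because no nonzero linear form is divisible by both $\alpha_3$ and $\alpha_4$.

Finally, $f\mathbf1+g\psi$ vanishes in $L$ if and only if $f=\alpha_3\alpha_4f'$, with $g\equiv-\alpha_3f'$ modulo $\alpha_1$ and $g\equiv-\alpha_4f'$ modulo $\alpha_2$. By \eqref{rho}, the last two conditions say that $g\equiv-\rho f'$ modulo $\alpha_1\alpha_2$.
\end{proof}

\section{Networks}

\subsection{Pieces and blocks}
Besides the crowns, we use the three intervals below. Their points are numbered from left to right.
\[
\begin{array}{l|l|c|c}
 & \text{interval} & \text{sources} & \text{targets}\\ \hline
\text{link} & \{12,\,21\} & 1 & 2\\
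\text{out-fork} & \{132,\,231,\,312,\,321\} & 1 & 2,3\\
\text{in-fork} & \{213,\,231,\,312,\,321\} & 1,2 & 3
\end{array}
\]
Sources are rising and targets are falling. The atoms are obtained by exchanging the rows of a source and a target.

A \emph{piece} of a permutation $m_0$ is a set of its points whose pattern is the minimum of a link, a fork or a crown. A \emph{state} of the piece is a rearrangement of these points, inside their own rows and columns, according to an element of that interval. The \emph{box} of the piece is the smallest closed rectangle containing it. A \emph{block} of $m_0$ is a set of points $(i,j),(i+1,j+1),\dots,(i+c,j+c)$, where the \emph{capacity} $c$ is $1$ or $2$.

A \emph{network} is a permutation $m_0$ with a family of disjoint blocks and a family of disjoint pieces, such that:
\begin{itemize}
\item every source is the last point of a block, and every target is the first point of a block;
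\item no other point lies both in a block and in a piece.
\end{itemize}
In type $B$ the crown is symmetric about the origin. Every other piece and every block comes with its mirror image, which we do not list, and the mirror image of a piece always takes the mirror state.

\subsection{Strings}
For permutations $z,z'$, we write $z\oplus z'$ (respectively, $z\ominus z'$) for the permutation in which $z'$ is placed to the north-east (respectively, south-east) of $z$. We define certain networks of type $A$, called \emph{strings}, by recursion. A string on $s$ points contains $(1,1)$ and $(s,s)$. These are called its first and last point; they lie in blocks, but in no piece. Let $Z,Z'$ be strings with permutations $z,z'$.
\begin{itemize}
\item The string $Z_1$ is the permutation $12$, with one block and no piece.
\item The \emph{product} $Z\cdot Z'$ is $z\oplus z'$, with a new link formed by the last point of $Z$ and the first point of $Z'$.
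\item The \emph{sum} $Z+Z'$ is $12\oplus(z\ominus z')\oplus123$, with the new blocks $12$ and $123$ and two new pieces. The last point of $12$ and the first points of $Z,Z'$ form an out-fork. The last points of $Z,Z'$ and the first point of $123$ form an in-fork.
\end{itemize}
For $k\geq1$, put $Z_{2k}=Z_k\cdot(Z_1+Z_1)$ and $Z_{2k+1}=Z_{2k}+Z_1$. These two steps add $9$ and $7$ points. So the number $s$ of points of $Z_N$ satisfies $s\leq 16\log_2N+2$.

\subsection{The two closed networks}
Fix $N$, and let $z\in S_s$ be the permutation of $Z_N$. Each of the two networks consists of $Z_N$, four further blocks $K_0,K_1,K_2,K_\infty$ of capacity $1$, and three further pieces:
\begin{itemize}
\item an out-fork, on the last point of $K_0$ and the first points of $Z_N$ and $K_1$;
\item a crown, whose source is the last point of $K_1$ and whose target is the first point of $K_2$;
\item an in-fork, on the last points of $Z_N$ and $K_2$ and the first point of $K_\infty$.
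\end{itemize}

\noindent\emph{Type $A$.} We take $m_0=12\oplus(z\ominus124356)\oplus12\in S_{s+10}$. The blocks $K_0$ and $K_\infty$ are the two copies of $12$. The blocks $K_1$ and $K_2$ are the first two and the last two points of $124356$, and the four middle points of $124356$ form the crown $C$.

\smallskip
\noindent\emph{Type $B$.} Put $\nu=s+9$. Let $m_0\in B_\nu$ consist of the following points and their mirror images:
\[
\begin{array}{ll}
K_0:\ (-\nu,-4),\ (-\nu+1,-3); & K_1:\ (-7,-2),\ (-6,-1);\\[2pt]
K_2:\ (2,6),\ (3,7); & K_\infty:\ (4,\nu-1),\ (5,\nu);
\end{array}
\]
the point $(-1,5)$; and a copy of $z$ in the square $[-\nu+2,-8]\times[8,\nu-2]$. The six points in the columns $\pm1,\pm2,\pm6$ have the pattern $[-2,3,1]$, and they form the crown $C'$.

\begin{lem}\label{boxes}
In both networks, whatever the states of the pieces, the box of a piece contains no points other than those of the piece.
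\end{lem}
\begin{proof}
We follow the recursive construction. In a string on $s$ points, all boxes, and all points except the first and the last, stay inside the \emph{inner square} $[2,s-1]^2$. The same holds for $124356$ with its crown. The rows and columns of an inner square are not used by any piece added later. So it suffices to examine the box of each piece when it is added. For a link there is nothing to check, as its box has two columns.

Consider the two forks of a sum or of a closed network. Let $Q$ be the square occupied by the north-western string, which is $Z_N$ for the closed networks. The box of the out-fork spans its own three columns and the other columns of $Q$, and its top row is the bottom row of $Q$. Points in the inner columns of $Q$ lie above this row. The point in the last column of $Q$ is the first entry of a state of the in-fork. This entry is never the smallest of the three, so it lies in or above the top row of $Q$.

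Similarly, the box of the in-fork spans its own three rows and the other rows of $Q$, and its first column is the last column of $Q$. Points in the inner rows of $Q$ lie to the left of this column. The point in the bottom row of $Q$ is the largest entry of a state of the out-fork. This entry is never the last of the three, so it lies in or to the left of the first column of $Q$.

In type $B$, the mirror images are covered by symmetry, and only the box $[-6,6]^2$ of the crown remains. Every point outside the crown has, up to mirror image, column at most $-7$ or row at least $7$. This is so in all states, because the out-fork and $Z_N$ use only columns $\leq-7$, and the in-fork uses only rows $\geq7$.
\end{proof}

For either network, let $M$ be the set of elements obtained from $m_0$ by choosing a state for every piece. Let $I$ be the set of simple reflections that exchange two adjacent rows of a block.

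\begin{pro}\label{network}
In both types, $M$ is a Bruhat interval $[m_0,m_1]$, and its labelled Bruhat graph is the cartesian product of those of the pieces. The pairs $(M,I)$ of type $A$ and of type $B$ are admissible and isomorphic.
\end{pro}
\begin{proof}
A point outside the box of a piece forms the same number of inversions with all states of that piece. By Lemma~\ref{boxes}, changing the state of a piece therefore affects only the inversions among its own points, and among those of its mirror image. In type $B$, each listed piece other than the crown lies in negative columns only or in positive rows only. So it does not affect the last term of \eqref{length}. In both types, then, the length changes by as much as it does in the piece. Hence covers in the product of the pieces are covers in $W$, and Lemma~\ref{thin} shows that $M$ is an interval isomorphic to this product. Different pieces use different rows, even up to sign. So two elements of $M$ that differ by a reflection differ in one piece only, which gives the assertion on the graph.

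Let $s\in I$ exchange the rows of the points $(i,j)$ and $(i+1,j+1)$ of a block. The first of these is a target or lies in no piece. The second is a source or lies in no piece. So every $m\in M$ satisfies
\[
m(i)\leq j,\qquad m^{-1}(j)\leq i,\qquad m(i+1)\geq j+1,\qquad m^{-1}(j+1)\geq i+1 .
\]
Thus $m$ has no left descent in $I$ and no right descent in $J$, so it is minimal in its double coset. Moreover, $m^{-1}sm$ is simple only if $(i,j)$ and $(i+1,j+1)$ are both points of $m$, and then it equals $m_0^{-1}sm_0$. So $(M,I)$ is admissible, and $I_m$ is determined by which sources and targets are points of $m$.

Match the blocks of the two networks, and the states of their links and forks, in the obvious way. Match the states of the crowns as in the table of Section~4. By Lemma~\ref{ports}, this is an isomorphism of admissible pairs.
\end{proof}

\begin{exm}\label{example}
For $N=1$ we obtain, in $S_{12}$,
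\begin{gather*}
m_0=[1,2,9,10,3,4,6,5,7,8,11,12],\qquad m_1=[1,9,3,11,2,6,7,4,5,10,8,12],\\
I=\{s_1,s_3,s_7,s_9,s_{11}\},
\end{gather*}
and, in $B_{11}$,
\begin{gather*}
m_0=[-5,6,7,10,11,1,2,-9,-8,3,4],\qquad m_1=[-6,1,9,7,11,-5,3,-10,2,-8,4],\\
I=\{s_1,s_3,s_6,s_8,s_{10}\}.
\end{gather*}
The lengths of $m_0,m_1$ are $13,20$ and $52,59$. The two thickenings have length $17$.
\end{exm}

\section{Proof of Theorem~\ref{main}}

Consider either closed network. Let $\pi$ be the product of the labels of the atoms of all its links and forks. From now on, $\rho$ and the $\alpha_i$ are written in the variables of the rows occupied by the crown.

\begin{lem}\label{stalk}
The stalk $\cB(m_1)^{m_0}$ has a basis $\mathbf1,\psi$ of degrees $0,1$ such that $K^{m_0}$ is generated by $\pi(\alpha_3\alpha_4\mathbf1-\rho\psi)$ and $\pi\alpha_1\alpha_2\psi$.
\end{lem}
\begin{proof}
The labels of different pieces involve disjoint sets of variables. Take the sheaf of each piece over its own variables, form the tensor product over $\kk$, and adjoin the remaining variables. By Proposition~\ref{network}, this is a sheaf on $M$. We claim that it is the restriction of $\cB(m_1)$.

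Its stalks are free, its edge modules are the required ones, and its global sections map onto every stalk. Its kernel $K^x$ is the tensor product of the kernels of the factors. So $K^x$ lies in $R_+$ times the stalk when $x\neq m_1$, and every element of $K^x$ extends to a global section supported on $\{z\leq x\}$. The value of a section over an upper set at a maximal point $x$ of its support lies in $K^x$. By subtracting global sections from the top down, we see that the sheaf is flabby. These properties show that each stalk is the projective cover prescribed in Section~2, which proves the claim.

For a link or a fork, the stalk at the minimum is free of rank one, and the kernel is generated by the product of the labels of the atoms. We conclude by Lemma~\ref{crown}.
\end{proof}

For a block with rows $j,\dots,j+c$, put $X=x_j$ and $Y=-x_{j+c}$. Associate with it the operator $\partial_{j+c-1}\cdots\partial_j$, where $\partial_k$ is the operator of the reflection exchanging the rows $k$ and $k+1$, with denominator $x_k-x_{k+1}$. This operator sends
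\begin{equation}\label{block}
X\mapsto1,\quad Y\mapsto1\quad\text{if }c=1;\qquad\qquad X^2\mapsto1,\quad XY\mapsto1\quad\text{if }c=2 .
\end{equation}
Operators of different blocks involve different variables, and so they commute. Given a set of blocks of total capacity $r$, let $\partial$ be the product of their operators. A monomial of degree $r$ is killed by $\partial$ unless it has degree $c$ in the variables of each block of capacity $c$. We use this remark to discard terms.

An atom of a link or a fork has label $Y+X$, where $Y$ belongs to the block of its source and $X$ to the block of its target. For a string $Z$, let $\pi_Z$ be the product of these labels. By induction, $\deg\pi_Z$ is one less than the total capacity of $Z$. So we can define two scalars
\[
a(Z)=\partial(X_{\rm f}\,\pi_Z),\qquad b(Z)=\partial(Y_{\rm l}\,\pi_Z),
\]
where $X_{\rm f}$ belongs to the first block of $Z$ and $Y_{\rm l}$ to the last one.

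\begin{lem}\label{value}
We have $a(Z_N)=1$ and $b(Z_N)=N$.
\end{lem}
\begin{proof}
For $Z_1$ this is \eqref{block}. Write $a,b$ and $a',b'$ for the scalars of $Z$ and $Z'$. In $Z\cdot Z'$ the new label is $Y_{\rm l}+X'_{\rm f}$. Only $X'_{\rm f}$ contributes to $a(Z\cdot Z')$, and only $Y_{\rm l}$ to $b(Z\cdot Z')$. Hence
\[
a(Z\cdot Z')=aa',\qquad b(Z\cdot Z')=bb' .
\]
In $Z+Z'$, let the subscripts $0$ and $\infty$ refer to the two new blocks. The labels involving the variables of $Z$ have product $(Y_0+X_{\rm f})\,\pi_Z\,(Y_{\rm l}+X_\infty)$. The terms of the right degree in these variables contribute $bY_0+aX_\infty$. The same applies to $Z'$. It remains to multiply
\[
(bY_0+aX_\infty)(b'Y_0+a'X_\infty)
\]
by $X_0$ or by $Y_\infty$, and to apply \eqref{block}. We get
\[
a(Z+Z')=aa',\qquad b(Z+Z')=ab'+a'b .
\]
So $a=1$ for all strings, and $b$ respects sums and products.
\end{proof}

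\begin{lem}\label{euler}
Let $r$ be the total capacity of the closed network, and let $\partial$ be the product of the operators of all its blocks. Then $\deg(\pi\rho)=r$, and
\[
\partial(\pi\rho)=\begin{cases}N+1&\text{in type }A,\\ N+2&\text{in type }B.\end{cases}
\]
\end{lem}
\begin{proof}
The closed network adds $4$ to the capacity of $Z_N$. It adds four labels and $\rho$ to $\pi_{Z_N}$. This gives the degree.

Let $X_i,Y_i$ belong to the block $K_i$. In type $A$, we have $\rho=Y_1+X_2$. In type $B$, the crown occupies the rows $\pm1,\pm5,\pm6$, so
\[
\rho=x_6+x_5+2x_1=2Y_1+X_2+x_5 ,
\]
and $x_5$ belongs to no block. Put $\gamma=1$ in type $A$ and $\gamma=2$ in type $B$. The terms of $(Y_0+X_1)\,\rho\,(Y_2+X_\infty)$ that have degree one in the variables of each of $K_1$ and $K_2$, and do not involve $x_5$ in type $B$, are
\[
\gamma\,Y_0Y_1Y_2+X_1X_2X_\infty .
\]
They contribute $\gamma Y_0+X_\infty$. By Lemma~\ref{value}, the string $Z_N$ and its two adjacent labels contribute $NY_0+X_\infty$. The coefficient of $Y_0X_\infty$ in the product of these two forms is $N+\gamma$.
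\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=s+10\leq16\log_2N+12$. Let $\Omega\subset S_n$ and $\Omega'\subset B_{n-1}$ be the thickenings of the two admissible pairs of Proposition~\ref{network}. By Proposition~\ref{thick}, they are Bruhat intervals, and we have an isomorphism $\varphi:\Omega\to\Omega'$.

Let $p$ be an odd prime dividing $(N+1)(N+2)$. Write $\partial=\partial_{t_1}\cdots\partial_{t_r}$, and form the bimodules $B$ and $B'$ of \eqref{B} from this word. By Lemmas~\ref{stalk} and~\ref{euler}, Proposition~\ref{form} applies with $e=-\pi\rho$. Hence, in degree $r+1$, the space $\mu_u(B)$ vanishes if and only if $p\mid N+1$, while $\mu_{u'}(B')$ vanishes if and only if $p\mid N+2$. Exactly one of these two conditions holds. By Lemma~\ref{compare}, $\varphi$ cannot preserve all the polynomials $\pP_{x,y}$ with $x,y\in\Omega$.
\end{proof}

\section{Holonomy and the proof of Theorem~\ref{zero}}

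In this section $\kk$ has characteristic zero. We write $\alpha_{xy}$ for the label of a cover $x\lessdot y$.

\begin{defn}
The \emph{parallel graph} of an interval has the covers as its vertices. For each subinterval $x\lessdot y,y'\lessdot z$ of length two, and each ordering of $y,y'$, it has an arrow from $x\lessdot y'$ to $y\lessdot z$. The \emph{gain} of this arrow is the nonzero scalar $\iota$ such that
\[
\alpha_{yz}\equiv\iota\,\alpha_{xy'}\pmod{\alpha_{xy}} .
\]
The \emph{holonomy} of a walk is the product of the gains of its arrows, where an arrow traversed backwards contributes $\iota^{-1}$.
\end{defn}

The holonomy of a closed walk does not change if the labels are rescaled. In a root system of type $A$ all gains are $\pm1$.

\begin{lem}\label{holonomy}
The interval $\Omega'\subset B_{11}$ of Example~\ref{example} has a closed walk of holonomy $\pm2$.
\end{lem}
\begin{proof}
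Consider the reflections exchanging the following pairs of rows:
\[
\begin{gathered}
(-1,5),\ \ (-2,-1),\ \ (-3,-2),\ \ (-4,-3),\ \ (-3,8),\ \ (8,9),\\
(9,10),\ \ (10,11),\ \ (7,10),\ \ (6,7),\ \ (-5,6).
\end{gathered}
\]
They alternately give atoms of $M$ and belong to $I$. The first and the last give the atoms $a_4$ and $a_1$ of the crown. Any two consecutive ones, say $s\in I$ and $t$, generate a group of type $A_2$, and $s\notin I_{tm_0}$. By the normal form of Section~3, the six elements of $\langle s,t\rangle m_0$ lie in $\Omega'$, with lengths exceeding $\ell(m_0)$ by $0,1,1,2,2,3$. Omitting $m_0$ from the notation, we have the walk
\[
(1\lessdot s)\to(t\lessdot st)\to(ts\lessdot sts)\leftarrow(s\lessdot st)\leftarrow(1\lessdot t),
\]
whose gains are $\pm1$. Concatenating these walks, we join $\hat0\lessdot a_4$ to $\hat0\lessdot a_1$ with holonomy $\pm1$.

Inside the crown we have the two walks
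\[
(\hat0\lessdot a_1)\to(a_2\lessdot b_{12})\to(b_{23}\lessdot\hat1),\qquad
(\hat0\lessdot a_4)\to(a_3\lessdot b_{34})\to(b_{23}\lessdot\hat1).
\]
The holonomy of each is the ratio of its last label to its first label, modulo the plane spanned by $\alpha_2=x_6-x_5$ and $\alpha_3=2x_1$. The two first labels are $x_6+x_5$ and $x_5+x_1$, and $x_6+x_5\equiv2(x_5+x_1)$ modulo that plane. So the resulting closed walk has holonomy $\pm2^{\pm1}$, and we reverse it if necessary.
\end{proof}

It remains to show that holonomy is an invariant of the two structures in Theorem~\ref{zero}.

\begin{proof}[Proof of Theorem~\ref{zero}]
We use the intervals of Example~\ref{example}. All closed walks in $\Omega$ have holonomy $\pm1$. By Lemma~\ref{holonomy}, it suffices to show that an isomorphism as in (i), or an equivalence as in (ii), preserves the holonomy of closed walks. We mark with a prime the data of the second interval.

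(i) An isomorphism of moment graphs consists of a poset isomorphism and, for each vertex $x$, a linear isomorphism $g_x$ between the spaces of labels (which may be enlarged to have equal dimensions). The map $g_x$ sends the label of each edge at $x$ to a nonzero multiple of the corresponding label. For an edge $x\to y$, the maps $g_x$ and $g_y$ agree modulo the corresponding label \cite[Definitions~2.3 and~2.4]{La}. Write $g_x(\alpha_{xy})=c_{xy}\alpha'_{xy}$. Applying $g_y$ to the congruence that defines $\iota$ gives $\iota'=\iota\,c_{xy'}/c_{yz}$. These factors cancel along a closed walk.

(ii) Let $\kk=\mathbb C$. Let $\widetilde{\mathcal P}[u,v]$ be the category with objects $B(x)$, for $x\in[u,v]$, whose morphisms are the bimodule maps modulo those factoring through sums of $B(w)$ with $w\not\geq u$. Let $\mathcal P[u,v]$ be its reduction modulo $R_+$. By \cite{So90}, $\mathcal P[u,v]$ is the category of indecomposable projective objects of $\mathcal O[u,v]$. An equivalence as in (ii) therefore induces an isomorphism between these categories, for the whole interval and, compatibly, for all subintervals. It need not respect gradings.

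We use the self-dual grading, in which linear forms have degree $2$. We also use the following standard consequences of Soergel's Hom formula and of the double leaves basis \cite{So07,EW}.
\begin{itemize}
\item For a cover $x\lessdot y$, the morphisms between $B(x)$ and $B(y)$ have positive degree. In degree $1$ they are spanned by maps $a_{xy}:B(x)\to B(y)$ and $b_{xy}:B(y)\to B(x)$, which span the two morphism spaces in $\mathcal P[x,y]$. We normalize them so that $b_{xy}a_{xy}$ acts on the stalk at $x$ by $\alpha_{xy}$.
\item For an interval $x\lessdot y,y'\lessdot z$ of length two, the morphisms $B(x)\to B(z)$ and $B(y')\to B(y)$ in $\widetilde{\mathcal P}[x,z]$ form free $R$-modules of rank one, generated in degree $2$.
\end{itemize}
In such an interval, all nonzero stalks have rank one. An endomorphism of $B(y)$ acts on the stalks at $x$ and $y$ by polynomials that are congruent modulo $\alpha_{xy}$. In particular, $b_{yz}a_{yz}$ acts at $x$ by a polynomial $h\equiv\alpha_{yz}$ modulo $\alpha_{xy}$, so $h\neq0$. The same holds for $y'$. Hence all the maps $a$ and $b$ of the interval are nonzero on the stalks at $x$. So there are unique scalars $\kappa,\lambda$ such that
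\begin{equation}\label{relations}
a_{yz}a_{xy}=\kappa\,a_{y'z}a_{xy'},\qquad b_{yz}a_{y'z}=\lambda\,a_{xy}b_{xy'}
\end{equation}
in $\widetilde{\mathcal P}[x,z]$, and these relations still determine $\kappa$ and $\lambda$ in $\mathcal P[x,z]$. They give
\[
b_{yz}a_{yz}a_{xy}=\kappa\lambda\,a_{xy}b_{xy'}a_{xy'} .
\]
On the stalk at $x$, this reads $h=\kappa\lambda\,\alpha_{xy'}$. Therefore $\kappa\lambda$ is the gain $\iota$.

An isomorphism of the categories $\mathcal P$ sends $a_{xy}$ to $c_{xy}a'_{xy}$ and $b_{xy}$ to $d_{xy}b'_{xy}$, up to terms of higher degree. Here $c_{xy}$ and $d_{xy}$ are nonzero, as one sees in $\mathcal P[x,y]$. The terms of higher degree do not affect \eqref{relations} in $\mathcal P[x,z]$, because the two morphism spaces involved are concentrated in degree $2$. We obtain
\[
\iota'=\kappa'\lambda'=\iota\,\frac{c_{xy'}d_{xy'}}{c_{yz}d_{yz}} ,
\]
and again the factors cancel along a closed walk.
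\end{proof}

\end{document}
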